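\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left[\begin{matrix}#3\\ #4\end{matrix}\,;\,#5\right]}

\title{A short proof of the Long--Ramakrishna supercongruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long and Ramakrishna strengthened van Hamme's conjecture (D.2) by determining
$\sum_{k=0}^{p-1}(6k+1)(\frac13)_k^6/k!^6$ modulo $p^6$ for every prime $p\ge5$.
We give a short proof of their theorem. The sum is placed in a family with five free
parameters. Reversing the order of summation splits off one factor of $p$. Dougall's formula
evaluates the cofactor on five coordinate hyperplanes, and inclusion--exclusion then determines
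it modulo $p^5$. The proof uses no transformation formula, roots of unity, harmonic sums or
derivatives of the $p$-adic Gamma function, and no prime is checked numerically.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_k=a(a+1)\cdots(a+k-1)$ and
\[
\pFq{r+1}{r}{a_0,\ a_1,\ \dots,\ a_r}{b_1,\ \dots,\ b_r}{z}
=\sum_{k\ge0}\frac{(a_0)_k(a_1)_k\cdots(a_r)_k}{k!\,(b_1)_k\cdots(b_r)_k}\,z^k .
\]
Truncations of such series are sometimes congruent, modulo a high power of a prime $p$, to
products of values of Morita's $p$-adic Gamma function $\G_p$. Van Hamme \cite{vH} proposed a
list of these supercongruences. His entry (D.2) is the first case of the following theorem,
taken modulo $p^4$.

\begin{theorem}[Long--Ramakrishna {\cite[Theorem 2]{LR}}]\label{thm:main}
Let $p\ge5$ be a prime. Then, modulo $p^6$,
\[
\sum_{k=0}^{p-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\G_p(\frac13)^9&\text{if }p\equiv1\pmod 6,\\[3pt]
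-\frac{10}{27}\,p^4\,\G_p(\frac13)^9&\text{if }p\equiv5\pmod 6.
\end{cases}
\]
\end{theorem}

The proof in \cite{LR} perturbs the parameters by $p$ times multiples of the fifth roots of
unity, so that Dougall's ${}_7F_6$ formula applies. Whipple's transformation shows that the
perturbation is invisible modulo $p^6$. The resulting Gamma values are treated by extending
$\G_p$ beyond $\Z_p$ and bounding its Taylor coefficients, using theorems of Robert--Zuber and
von Staudt--Clausen. The primes $5$ and $7$ are checked separately.

Guo, Liu and Schlosser \cite{GLS} placed the case $p\equiv5\pmod6$ in a one-parameter family of
congruences modulo $p^5$. Wang \cite{Wang} proved these modulo $p^6$, again with fifth roots of
unity, and with several congruences for harmonic sums. Wei \cite{Wei} obtained a $q$-analogue
by creative microscoping, and Valloud \cite{Val} proved van Hamme's original conjecture by the
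WZ method. The closest work to ours in method is the local-global theorem of Pan, Tauraso and
Wang \cite{PTW}. It says that for $p>\binom{r+1}2$ a sufficiently regular function that vanishes
modulo $p^r$ on $r$ suitable hyperplanes vanishes modulo $p^r$ everywhere. They apply it to
several classical summations, Dougall's among them.

Our proof of Theorem \ref{thm:main} goes as follows. Let $n$ be the least positive residue of
$-\frac13$ modulo $p$, and put
\begin{equation}\label{eq:F}
F=\sum_{k=0}^{n}(a+2k)\frac{(a)_k}{k!}\prod_{i=1}^5\frac{(b_i)_k}{(1+a-b_i)_k}.
\end{equation}
We want $3F$ at $a=b_1=\dots=b_5=\frac13$. The substitution $k\mapsto n-k$ shows that $a+n$
divides $F$, and this accounts for one power of $p$. We then let $b_1,\dots,b_5$ vary
independently and let $a$ move with them, according to Dougall's condition
$1+2a=b_1+\dots+b_5$. The five ways of making Dougall's series terminate become five
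\emph{coordinate} hyperplanes $b_i=-n$. On all of them $F/(a+n)$ equals one symmetric
expression in $\G_p$, and inclusion--exclusion gains one further power of $p$ from each. The
point we want belongs to the family, so there is no perturbation to remove at the end.

Several ideas here are borrowed. The use of Dougall's formula comes from \cite{LR}. The passage
from hyperplanes to a congruence is the idea of \cite{PTW}. We need only the case of coordinate
hyperplanes, which turns out to have a proof of a few lines with no condition on $p$
(Lemma \ref{lem:cube}). Reversal of a well-poised sum is classical, and it is applied to
harmonic sums in \cite[Lemma 2.5]{Wang}, also to gain the sixth power of $p$. Lemma
\ref{lem:gamma} is a variant of the Taylor approximations in \cite[\S2]{LR} and
\cite[\S4]{PTW}, which we prove directly from Fermat's little theorem. The only results quoted
in the proof of Theorem \ref{thm:main} are Dougall's formula and the standard properties of
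$\G_p$ listed in \S\ref{ss:prelim}.

Two more supercongruences are announced in the introduction of \cite{LR}. We include brief
proofs of them, which play no part in the proof of Theorem \ref{thm:main}.

\begin{theorem}[{\cite[Theorem 3]{LR}}]\label{thm:H2}
Let $p\ge5$ be a prime. Then, modulo $p^3$,
\[
\sum_{k=0}^{p-1}\frac{(\frac12)_k^3}{k!^3}\equiv
\begin{cases}
-\G_p(\frac14)^4&\text{if }p\equiv1\pmod 4,\\[3pt]
-\frac{p^2}{16}\,\G_p(\frac14)^4&\text{if }p\equiv3\pmod 4.
\end{cases}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{LR}}]\label{thm:2F1}
Let $p\equiv1\pmod4$ be a prime and let $r\ge1$. Then, modulo $p^{2r}$,
\[
\pFq21{\frac{1-p^r}2,\ \frac12}{1}{2}\Big/\,\pFq21{\frac{1-p^{r-1}}2,\ \frac12}{1}{2}
\equiv(-1)^{\frac{p^2-1}8}\,\frac{\G_p(\frac14)^2}{\G_p(\frac12)}.
\]
\end{theorem}

Section \ref{s:gamma} contains two elementary lemmas, and Theorem \ref{thm:main} is proved in
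\S\ref{s:main}. Theorems \ref{thm:H2} and \ref{thm:2F1} are proved in \S\ref{s:other}. The
classical summations that we quote are stated in the appendix, \S\ref{s:app}.

\section{$p$-adic Gamma functions and polynomial approximation}\label{s:gamma}

\subsection{Preliminaries}\label{ss:prelim}
Fix a prime $p\ge5$. For $x\in\Z_p$ let $(x)_k^*$ be the product of those factors of $(x)_k$
that are $p$-adic units. Morita's function $\G_p:\Z_p\to\Z_p^\times$ is continuous, has
$\G_p(0)=1$ and $\G_p(1)=-1$, and satisfies
\begin{align}
\G_p(x+k)&=(-1)^k\,(x)_k^*\,\G_p(x)&&(k\ge0),\label{eq:shift}\\
\G_p(x)\G_p(1-x)&=(-1)^{\ell}&&(x\equiv\ell\bmod p,\ 1\le\ell\le p).\label{eq:refl}
\end{align}
See \cite[Chapter 7, \S1]{Robert}.

\begin{defn}
A \emph{residue class} is a set $B=\xi+(p\Z_p)^s$ with $\xi\in\Z_p^s$. A function
$f:B\to\Z_p$ is \emph{polynomial mod $p^r$} if there is $P\in\Z_p[x_1,\dots,x_s]$ such that
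$f(x)\equiv P(x)\pmod{p^r}$ for all $x\in B$.
\end{defn}

Sums and products of such functions are polynomial mod $p^r$. So is $1/f$ when the values of
$f$ are units: we can write $f=f(\xi)(1-h)$ with $h\equiv0\pmod p$ on $B$, and then
$1/f\equiv(1+h+\dots+h^{r-1})/f(\xi)\pmod{p^r}$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:cube}
Let $f$ be polynomial mod $p^s$ on $B=\xi+(p\Z_p)^s$. If $f(x)=0$ whenever $x_i=\xi_i$ for
some $i$, then $f\equiv0\pmod{p^s}$ on $B$.
\end{lemma}

\begin{proof}
We may take $\xi=0$. For $I\subseteq\{1,\dots,s\}$ let $x^I$ be $x$ with the coordinates
indexed by $I$ replaced by $0$. Since $f(x^I)=0$ for $I\ne\emptyset$,
\[
f(x)=\sum_I(-1)^{|I|}f(x^I)\equiv\sum_I(-1)^{|I|}P(x^I)\pmod{p^s}.
\]
A monomial of $P$ that omits some variable cancels in the last sum. Every other monomial is
divisible by $x_1\cdots x_s$, which lies in $p^s\Z_p$.
\end{proof}

\begin{lemma}\label{lem:gamma}
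On each residue class of $\Z_p$ the function $\G_p$ is polynomial mod $p^{p-1}$.
\end{lemma}

\begin{proof}
For $x\in p\Z_p$ and $1\le\ell\le p$, formula \eqref{eq:shift} reads
$\G_p(x+\ell)=(-1)^\ell(x+1)_{\ell-1}\G_p(x)$. So it is enough to treat the class $p\Z_p$. By
Fermat's little theorem, $-(x+1)_{p-1}=1-x^{p-1}+pQ(x)$ with $Q\in\Z[x]$. Taking $\ell=p$ gives
\[
\G_p(x+p)\equiv\bigl(1+pQ(x)\bigr)\G_p(x)\pmod{p^{p-1}}\qquad(x\in p\Z_p).
\]
Put $\Delta f(x)=f(x+p)-f(x)$, and define $R_j\in\Z[x]$ by $R_0=1$ and
$R_{j+1}(x)=p^{-1}\Delta R_j(x)+Q(x)R_j(x+p)$. By induction,
$\Delta^j\G_p\equiv p^jR_j\G_p\pmod{p^{p-1}}$ on $p\Z_p$. For $x=mp$ with $m$ a nonnegative
integer, Newton's formula now gives, modulo $p^{p-1}$,
\[
\G_p(x)=\sum_{j\ge0}\binom mj\Delta^j\G_p(0)
\equiv\sum_{j=0}^{p-2}\frac{R_j(0)}{j!}\prod_{i=0}^{j-1}(x-ip).
\]
The right side is in $\Z_p[x]$, and the congruence extends to $p\Z_p$ by continuity.
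\end{proof}

It follows that any product of factors $\G_p(L)^{\pm1}$, with each
$L\in\Z_p[x_1,\dots,x_s]$, is polynomial mod $p^{p-1}$ on every residue class of $\Z_p^s$.

\section{The strengthened conjecture of van Hamme}\label{s:main}

Let $t=1$ if $p\equiv1\pmod6$ and $t=2$ if $p\equiv5\pmod6$. Then $n=(tp-1)/3$ satisfies
$0<n<p$ and $-n\equiv\frac13\pmod p$. We first divide the sum $F$ of \eqref{eq:F} by $a+n$, and
then apply Lemma \ref{lem:cube} to evaluate the quotient.

\subsection{Reversing the sum}
In the next lemma $a,b_1,\dots,b_5$ are independent variables.

\begin{lemma}\label{lem:reverse}
There is a polynomial $N\in\Z_p[a,b_1,\dots,b_5]$ such that
\[
F=(a+n)H,\qquad\text{where}\quad H=\frac{N}{\prod_{i=1}^5(1+a-b_i)_n}.
\]
\end{lemma}

\begin{proof}
As $n<p$, the product $F\prod_i(1+a-b_i)_n$ is a polynomial over $\Z_p$. It suffices to show
that it vanishes at $a=-n$. We have $(-n)_k/k!=(-1)^k\binom nk$ and
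$(1-n-b)_k=(-1)^k(b)_n/(b)_{n-k}$. Hence at $a=-n$ the $k$th term of $F$ is
\[
(2k-n)\binom nk\prod_{i=1}^5\frac{(b_i)_k\,(b_i)_{n-k}}{(b_i)_n},
\]
which changes sign under $k\mapsto n-k$.
\end{proof}

\subsection{Dougall's formula on five hyperplanes and the proof of Theorem \ref{thm:main}}
From now on $(b_1,\dots,b_5)$ ranges over the residue class $B$ of $(-n,\dots,-n)$, and
\[
a=\tfrac12(b_1+\dots+b_5-1).
\]
Then $a\equiv b_i\equiv\frac13\equiv-n\pmod p$. In particular $(1+a-b_i)_n\equiv n!\pmod p$ is
a unit, so $H$ is polynomial mod $p^5$ on $B$. Define
\[
G=\frac1{\G_p(a)}\prod_{i=1}^5\G_p(1+a-b_i)\prod_{1\le i<j\le5}\G_p(b_i+b_j-a).
\]
Finally, with $u_i=b_i+n\in p\Z_p$, put
\[
C_1=1,\qquad
C_2=\frac18\Bigl(\sum_iu_i^3-\sum_{i\ne j}u_i^2u_j+2\sum_{i<j<k}u_iu_ju_k\Bigr).
\]
The factor $C_t$ will restore the multiples of $p$ that $\G_p$ leaves out.

\begin{prop}\label{prop:faces}
At every point of $B$ where some $b_i=-n$, we have $H=C_tG$.
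\end{prop}

\begin{proof}
Since $H$, $G$ and $C_t$ are symmetric in the $b_i$, we may assume $b_5=-n$. Then
$b_1+b_2+b_3+b_4=1+2a+n$. Set $d_i=1+a-b_i$ and
\[
c_1=1+a-b_2-b_3,\quad c_2=1+a-b_1-b_3,\quad c_3=1+a-b_1-b_2,
\]
so that $d_i\equiv1$ and $c_i\equiv n+1\pmod p$. We have
\[
(1+a-b_1-b_2-b_3)_n=(1-n-d_4)_n=(-1)^n(d_4)_n .
\]
Dougall's formula \eqref{eq:Dougall}, divided by $a+n$, therefore says that
\begin{equation}\label{eq:H}
H=(-1)^n(a)_n\,\frac{(c_1)_n(c_2)_n(c_3)_n}{(d_1)_n(d_2)_n(d_3)_n(d_4)_n}.
\end{equation}
This is an identity between rational functions of $b_1,\dots,b_4$ whose denominators do not
vanish on $B$, so it also holds where $a+n=0$.

The ten numbers $b_i+b_j-a$ are $1-d_i-n$ for $i\le4$, together with $1-c_i$ and $c_i+n$ for
$i\le3$. So the sixteen factors of $G$ fall into eight pairs. By \eqref{eq:shift}, and by
\eqref{eq:refl} with $\ell=n+1$, these are
\begin{align*}
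\G_p(1+a+n)/\G_p(a)&=(-1)^{n+1}(a)_n,\\
\G_p(d_i)\,\G_p(1-d_i-n)&=(-1)^{n+1}\frac{\G_p(d_i)}{\G_p(d_i+n)}=-\frac1{(d_i)_n}&&(i\le4),\\
\G_p(1-c_i)\,\G_p(c_i+n)&=(-1)^{n+1}\frac{\G_p(c_i+n)}{\G_p(c_i)}=-(c_i)_n^*&&(i\le3).
\end{align*}
Thus $G$ is the right side of \eqref{eq:H} with each $(c_i)_n$ replaced by $(c_i)_n^*$.

The factors of $(c_i)_n$ are congruent to $n+1,\dots,2n$ modulo $p$. If $t=1$, then $2n<p$, so
they are all units and $H=G$. If $t=2$, then $n<p\le2n<2p$, and the only factor that is not a
unit is $c_i+p-n-1$. Since $2p=3n+1$, the product of these three factors is
\[
\frac{u_1+u_4-u_2-u_3}2\cdot\frac{u_2+u_4-u_1-u_3}2\cdot\frac{u_3+u_4-u_1-u_2}2 .
\]
Multiplied out, this is $C_2$ at $u_5=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gamma}, $G$ is polynomial mod $p^{p-1}$ on $B$. Hence $C_tG$ is polynomial
mod $p^5$. This is clear for $p\ge7$, and for $p=5$ it holds because $t=2$ and the values of
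$C_2$ are divisible by $p$. By Proposition \ref{prop:faces}, Lemma \ref{lem:cube} applies to
$H-C_tG$ and gives $H\equiv C_tG\pmod{p^5}$. As $p$ divides $a+n$, we get
\begin{equation}\label{eq:family}
F\equiv(a+n)\,C_t\,G\pmod{p^6}\qquad\text{on all of }B.
\end{equation}
Take $b_1=\dots=b_5=\frac13$. Then $a=\frac13$, $a+n=u_i=tp/3$, and
\[
G=\frac{\G_p(1)^5\,\G_p(\frac13)^{10}}{\G_p(\frac13)}=-\G_p(\tfrac13)^9,\qquad
C_2=\frac{5-20+20}{8}\Bigl(\frac{2p}3\Bigr)^3=\frac{5p^3}{27}\ \text{ if }t=2 .
\]
Multiplying \eqref{eq:family} by $3$ gives
\[
\sum_{k=0}^n(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv-tp\,C_t\,\G_p(\tfrac13)^9\pmod{p^6},
\]
and the right side is the one in the theorem. For $n<k<p$ the product $(\frac13)_k$ contains
the factor $\frac13+n=tp/3$ while $k!$ is a unit, so the remaining terms vanish modulo $p^6$.
\end{proof}

\section{The proofs of Theorems \ref{thm:H2} and \ref{thm:2F1}}\label{s:other}

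The first proof follows \cite[\S5]{PTW}, with Lemmas \ref{lem:cube} and \ref{lem:gamma} in place
of the local-global theorem and the Taylor estimates used there.

\begin{proof}[Proof of Theorem \ref{thm:H2}]
Let $n=(p-1)/2$ and let $(a,b,c)$ range over the residue class of $(-n,-n,-n)$. Now let $F$ be
the series in Dixon's formula \eqref{eq:Dixon}, summed over $0\le k\le n$, and let $G$ be the
right side of \eqref{eq:Dixon} with $\G_p$ in place of $\G$. Put $C=2$ if $n$ is even, and
$C=(a+n)(\frac a2-b-c+\frac{1-n}2)$ if $n$ is odd. We claim that $F=CG$ if one of $a,b,c$
equals $-n$.

Suppose $a=-n$. If $n$ is odd, both $F$ and $C$ vanish. If $n=2m$, then $\frac a2=a+m$ and the
rising factorials in \eqref{eq:Dixona} are units, so $F=2G$ by \eqref{eq:shift}.

By symmetry it remains to treat $c=-n$ with $a\ne-n$. By \eqref{eq:shift}, $G$ is then the
quotient \eqref{eq:Dixonc} with every rising factorial starred. The stars remove the factor
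$a+n$ from the numerator, and exactly one other factor. For even $n$ it is $\frac a2+\frac n2$
in the denominator, and for odd $n$ it is $\frac a2-b+\frac{n+1}2$ in the numerator. This
proves the claim.

Lemmas \ref{lem:cube} and \ref{lem:gamma} now give $F\equiv CG\pmod{p^3}$ on the whole class.
At $a=b=c=\frac12$ we have $C=2$ or $C=-p^2/8$ according as $n$ is even or odd, and
\[
G=\frac{\G_p(\frac54)\G_p(\frac14)}{\G_p(\frac32)\G_p(\frac12)\G_p(\frac34)^2}
=\frac{(-1)^{n+1}}2\,\G_p(\tfrac14)^4
\]
by \eqref{eq:shift} and \eqref{eq:refl}. The terms with $n<k<p$ vanish modulo $p^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2F1}]
Comparing constant terms in the identity
$\bigl(1-\frac12(z+z^{-1})^2\bigr)^{2m}=4^{-m}(z^2+z^{-2})^{2m}$ gives the classical evaluation
\[
\pFq21{-2m,\ \frac12}{1}{2}=\sum_k\binom{2m}k\binom{2k}k\Bigl(-\frac12\Bigr)^k
=\frac1{4^m}\binom{2m}m=\frac{(\frac12)_m}{(1)_m}.
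\]
Let $m=(p^r-1)/4$, $m'=(p^{r-1}-1)/4$ and $h=p^r/4$. Since $m=pm'+\frac{p-1}4$, we have
$(\frac12)_m=p^{m'}(\frac12)_{m'}(\frac12)_m^*$ and $(1)_m=p^{m'}(1)_{m'}(1)_m^*$. So the ratio
in the theorem is
\[
\frac{(\frac12)_m^*}{(1)_m^*}
=\frac{\G_p(\frac12+m)\,\G_p(1)}{\G_p(\frac12)\,\G_p(1+m)}
=(-1)^{\frac{p-1}4}\,\frac{\G_p(\frac14+h)\,\G_p(\frac14-h)}{\G_p(\frac12)}.
\]
The sign equals $(-1)^{(p^2-1)/8}$. It remains to show that
$\G_p(x+h)\G_p(x-h)\equiv\G_p(x)^2\pmod{p^{2r}}$ for all $x\in\Z_p$ and $h\in p^r\Z_p$. By
continuity we may take $h$ to be a positive integer. Then
\[
\frac{\G_p(x)^2}{\G_p(x+h)\G_p(x-h)}=\frac{(x-h)_h^*}{(x)_h^*}
=\prod_y\Bigl(1-\frac hy\Bigr)\equiv1-h\sum_y\frac1y\pmod{p^{2r}},
\]
where $y$ runs over the units among $x,\dots,x+h-1$. These cover all unit classes modulo $p^r$
equally often. Pairing each class with its negative gives $\sum_y1/y\equiv0\pmod{p^r}$.
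\end{proof}

\section{Appendix: The formulae of Dougall and Dixon}\label{s:app}

The terminating formulae below are identities of rational functions in the free parameters,
and $n$ is any positive integer.

\subsection{Dougall's formula}
If $b_5=-n$ and $1+2a=b_1+\dots+b_5$, then
\begin{multline}\label{eq:Dougall}
\sum_{k=0}^{n}(a+2k)\frac{(a)_k}{k!}\prod_{i=1}^5\frac{(b_i)_k}{(1+a-b_i)_k}\\
=\frac{(a)_{n+1}\,(1+a-b_1-b_2)_n\,(1+a-b_1-b_3)_n\,(1+a-b_2-b_3)_n}
{(1+a-b_1)_n\,(1+a-b_2)_n\,(1+a-b_3)_n\,(1+a-b_1-b_2-b_3)_n}.
\end{multline}
This is the ${}_7F_6$ evaluation \cite[Theorem 3.5.1]{AAR}, multiplied by $a$.

\subsection{Dixon's formula}
This is used only for Theorem \ref{thm:H2}. By \cite[Theorem 3.4.1]{AAR}, if
$\Re(1+\frac a2-b-c)>0$ then
\begin{multline}\label{eq:Dixon}
\pFq32{a,\ b,\ c}{1+a-b,\ 1+a-c}{1}\\
=\frac{\G(1+\frac a2)\,\G(1+a-b)\,\G(1+a-c)\,\G(1+\frac a2-b-c)}
{\G(1+a)\,\G(1+\frac a2-b)\,\G(1+\frac a2-c)\,\G(1+a-b-c)}.
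\end{multline}
For $c=-n$ the value is
\begin{equation}\label{eq:Dixonc}
\frac{(1+a)_n\,(1+\frac a2-b)_n}{(1+\frac a2)_n\,(1+a-b)_n}.
\end{equation}
The value for $a=-n$, found by letting $a\to-n$, is $0$ if $n$ is odd, and is
\begin{equation}\label{eq:Dixona}
2\,\frac{(1+a)_m\,(1+a-b-c)_m}{(1+a-b)_m\,(1+a-c)_m}\qquad\text{if }n=2m .
\end{equation}

\end{document}
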